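# A short proof of the Gurdogan–Shkolnik theorem on quadratic optimization bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurdogan and Shkolnik corrected the leading sample eigenvectors of a factor model so that their quadratic optimization bias vanishes almost surely, as the dimension $p$ grows with the sample size fixed. We give a self-contained proof of their full theorem in about a page. It uses only matrix algebra and Weyl's inequality, and both limits in the theorem are instances of one approximate linear identity. Under standard moment conditions the same proof gives the rate $p^{-1/2}$ in probability, which they observed numerically and left open.

## 1. The theorem

The integers $n$ and $q\ge1$ are fixed, and $p\to\infty$. Dependence on $p$ is suppressed. We write $|\cdot|$ for the Euclidean norm and the operator norm.

The data are
$$Y=BX^\top+E,\qquad B\in\mathbb R^{p\times q},\quad X\in\mathbb R^{n\times q},\quad E\in\mathbb R^{p\times n}.$$
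Let $J$ be a fixed orthogonal projection of $\mathbb R^n$, such as the identity or the centering matrix. Let $z\in\mathbb R^p$ be a unit vector, and let the columns of $U$ be an orthonormal basis of $\operatorname{col}B$. The *quadratic optimization bias* of a $p\times q$ matrix $F$ with orthonormal columns is
$$\operatorname{bias}(F)=\frac{U^\top(z-FF^\top z)}{|z-FF^\top z|}.$$

**The estimator.** Let $s_1^2\ge s_2^2\ge\cdots$ be the eigenvalues of $S=YJY^\top/n$, and let $n_+=\operatorname{rank}S$. Let the columns of $H$ be orthonormal eigenvectors for $s_1^2,\dots,s_q^2$. Put
$$\kappa^2=\frac{\sum_{j>q}s_j^2}{n_+-q},\qquad \Psi=\operatorname{diag}\Big(\sqrt{1-\kappa^2/s_j^2}\Big)_{j\le q},$$
$$\rho=|z-HH^\top z|,\qquad u=\frac{z-HH^\top z}{\rho},\qquad \varphi=\frac{(\Psi^{-1}-\Psi)H^\top z}{\rho}.$$
Diagonalize $\Psi^2+\varphi\varphi^\top=M\Phi^2M^\top$, with $M$ orthogonal and $\Phi\ge0$ diagonal. The corrected eigenvectors are
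$$H_\sharp=GM\Phi^{-1},\qquad\text{where}\quad G=H\Psi+u\varphi^\top .$$
Signs and ties among eigenvectors may be resolved in any way.

**Hypotheses.** Almost surely:

- **(a)** $B^\top B/p\to L$, an invertible matrix.
- **(b)** $n_+>q$, the matrix $X$ does not depend on $p$, and $X^\top JX$ is invertible.
- **(c)** $E^\top E/p\to\gamma^2I$ for some $\gamma>0$.
- **(d)** $JE^\top B/p\to0$ and $JE^\top z/\sqrt p\to0$.
- **(e)** $\limsup|U^\top z|<1$.

These all follow from Assumptions 5 and 6 of [1]. The main theorem of that paper is the following.

**Theorem 1** (Gurdogan–Shkolnik [1, Theorem 9]). *Assume* (a)–(e). *Almost surely, $H_\sharp$ and its bias are defined for all large $p$, and*
$$H_\sharp^\top H_\sharp=I,\qquad \operatorname{bias}(H_\sharp)\to0,\qquad H_\sharp^\top UU^\top H_\sharp-\Phi^2\to0 .$$

## 2. Earlier proofs and what is new

The case $q=1$ goes back to Goldberg, Papanicolaou and Shkolnik [3]. To our knowledge, the only proof of Theorem 1 in full is the original one, in Section 5.2 and Appendices B and C of [1]. One of its ingredients, the first relation in (2) below, is proved again in [2].

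The closest alternative is due to Yoon and Jung [4, Theorem 4]. They show that a "negatively ridged" vector, the vector $d$ at the end of our proof, is asymptotically orthogonal to the leading population eigenspace. This yields a version of the bias limit. Their result holds in probability, under a mixing condition, and assumes that the coordinates of $z$ along the population eigenvectors converge. Its proof quotes limit theorems for individual sample eigenvectors from [5, 6].

**The new proof.** Let $V=\operatorname{span}(H,z)$. We show that there is an asymptotically orthogonal $q\times q$ matrix $C$ such that
$$U^\top x\approx CG^\top x\qquad\text{uniformly over unit vectors }x\in V. \tag{$\star$}$$
In words, $G$ is the projection of $U$ onto $V$, up to a rotation. The bias of $H_\sharp$ is $U^\top x$ for a unit vector $x\in V$ with $G^\top x=0$, so it must vanish. The table shows what this replaces.

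| Task | In [1] | Here |
|---|---|---|
| The two limits (2) for $H$ | Expansions of the projected data matrix | Both read off from $QH=NW$ |
| Vanishing bias | An oracle root $T_*$, Theorem 3, Lemmas 2 and 12, a change of basis, continuity of projections | $(\star)$ at one vector |
| The limit $\Phi^2$ | A separate limit computation | $(\star)$ at the columns of $H_\sharp$ |
| Nonzero denominator | A singular value decomposition, completed to a basis of $\mathbb R^{q+1}$ | One inner product |

Unlike [4], we need no limits of individual eigenvectors. Because $(\star)$ is linear and has an explicit error, it also gives a rate of convergence (Section 4).

**Credit.** The relations (2), and the passage from $C^\top C$ to $CC^\top$, are Theorem 4(c,d) and Corollary 5 of [1]. A form of $U^\top u\approx C\varphi$ occurs as an intermediate step in its Appendix C. Projecting the data off the factor space is also used in [2]. The projection of the true eigenvectors onto $V$ appears as an oracle in [4, 7, 8]. None of these results is assumed below.

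## 3. Proof of Theorem 1

We use Weyl's inequality: the $j$th largest eigenvalues of symmetric matrices $T$ and $T'$ differ by at most $|T-T'|$. Fix an outcome for which the hypotheses hold. All statements are for large $p$.

### Step 1. Split off the noise

Write $J=RR^\top$, where $R$ is $n\times m$ with orthonormal columns. Then $m\ge n_+>q$. Put
$$P=UU^\top,\qquad Q=I-P,\qquad A=\frac{YR}{\sqrt p},\qquad N=QA=\frac{QER}{\sqrt p}.$$
Since $AA^\top=nS/p$, the eigenvalues of $A^\top A$ are $\lambda_j=ns_j^2/p$ for $j\le m$. With $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_q)$ and $\bar\lambda=n\kappa^2/p$, we have $\Psi^2=I-\bar\lambda\Lambda^{-1}$.

By (a), (d) and $R=JR$,
$$\frac{PER}{\sqrt p}=\frac{B}{\sqrt p}\Big(\frac{B^\top B}{p}\Big)^{-1}\frac{B^\top EJ}{p}\,R=o(1)$$
in norm. So $N=ER/\sqrt p+o(1)$ and $PA=BX^\top R/\sqrt p+o(1)$, and the hypotheses give
$$N^\top N\to\gamma^2I,\qquad N^\top z\to0,\qquad A^\top PA\to R^\top XLX^\top R .$$
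Put $\tau=|N|^2$, which tends to $\gamma^2$, and
$$\varepsilon=|N^\top N-\tau I|+|N^\top z|\to0 .$$
From now on, $T\approx T'$ means $|T-T'|=O(\varepsilon)$, with a constant that may depend on the outcome but not on $p$. This relation is preserved under multiplication by bounded matrices.

We have $A^\top A=A^\top PA+N^\top N\approx A^\top PA+\tau I$. The matrix $A^\top PA$ is positive semidefinite of rank at most $q$, and its limit has rank $q$ by (a) and (b). By Weyl's inequality, $\lambda_j\approx\tau$ for $q<j\le m$, while $\lambda_1,\dots,\lambda_q$ converge to limits in $(\gamma^2,\infty)$. Hence $n_+=m$, and
$$\bar\lambda\approx\tau,\qquad\text{each }\Psi_{jj}\text{ converges to a limit in }(0,1). \tag{1}$$

### Step 2. Prove $(\star)$

Let $W=A^\top H\Lambda^{-1}$. The eigenvector equation $AA^\top H=H\Lambda$ gives $AW=H$ and $W^\top W=\Lambda^{-1}$. Thus $W$ is bounded and $QH=NW$, so
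$$H^\top QH=W^\top N^\top NW\approx\bar\lambda\Lambda^{-1}=I-\Psi^2,\qquad H^\top Qz=W^\top N^\top z\approx0. \tag{2}$$

Put $C=U^\top H\Psi^{-1}$ and $a=\Psi^{-1}H^\top z$. Since $Q=I-UU^\top$, the relations (2) say that
$$C^\top C\approx I,\qquad C^\top U^\top z\approx a .$$
The matrix $C$ is square, so $CC^\top$ and $C^\top C$ have the same eigenvalues, and $CC^\top\approx I$ too. Therefore
$$U^\top z\approx Ca,\qquad |a|^2\approx|U^\top z|^2\le1. \tag{3}$$

By (1) and (3), $\rho^2=1-|\Psi a|^2$ is bounded away from zero. So $u$ is defined, $\varphi=(I-\Psi^2)a/\rho$ is bounded, and
$$U^\top H=C\Psi,\qquad U^\top u=\frac{U^\top z-C\Psi^2a}{\rho}\approx C\varphi .$$
The columns of $H$ together with $u$ form an orthonormal basis of $V$, so the definition of $G$ gives
$$G^\top H=\Psi,\qquad G^\top u=\varphi .$$
Comparing the last two displays proves $(\star)$ on this basis, and hence for all unit vectors of $V$.

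### Step 3. Read off the theorem

*Orthonormality.* The matrix $G^\top G=\Psi^2+\varphi\varphi^\top=M\Phi^2M^\top$ is bounded and positive definite. So $H_\sharp$ is defined, $\operatorname{col}H_\sharp=\operatorname{col}G\subset V$, and
$$H_\sharp^\top H_\sharp=I,\qquad G^\top H_\sharp=M\Phi .$$

*The limit $\Phi^2$.* Applying $(\star)$ to the columns of $H_\sharp$ gives $U^\top H_\sharp\approx CM\Phi$. Hence
$$H_\sharp^\top UU^\top H_\sharp\approx\Phi M^\top C^\top CM\Phi\approx\Phi^2 .$$

*The bias.* The residual $r=z-H_\sharp H_\sharp^\top z$ lies in $V$ and satisfies $G^\top r=0$. If $r\neq0$, then $(\star)$ at $x=r/|r|$ gives
$$\operatorname{bias}(H_\sharp)=U^\top x\approx CG^\top x=0 .$$

*The residual is nonzero.* Since $u^\top z=\rho$, we have $G^\top z=\Psi^2a+\rho\varphi=a$. So the bounded vector $d=z-H\Psi^{-1}a$ satisfies $G^\top d=0$. By (3),
$$d^\top r=d^\top z=1-|a|^2\approx1-|U^\top z|^2 .$$
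By (e), $|r|$ is bounded away from zero. This completes the proof. $\blacksquare$

## 4. What else the proof gives

Nothing in this section is needed for Theorem 1.

Hypothesis (e) was used only in the last line. Under (a)–(d) alone, the other two conclusions still hold, and $\operatorname{bias}(H_\sharp)=O(\varepsilon)$ whenever it is defined, even if $z\in\operatorname{col}B$. Also, Step 2 shows $\operatorname{bias}(H)=U^\top u\approx C\varphi$. So $|\operatorname{bias}(H)|\approx|\varphi|$, which is the limit formula of [1, Theorem 3].

The finite-sample variant of $\kappa^2$ proposed in [1, Section 3.1] changes $\bar\lambda$ by $O(1/p)$. The proof covers it with $\varepsilon+1/p$ in place of $\varepsilon$.

We turn to the rate. Let $\Sigma=BB^\top+\Gamma$ be the population covariance matrix, with $|\Gamma|$ bounded. The covariance estimator of [1] is
$$\hat\Sigma=H_\sharp\Delta H_\sharp^\top+\bar\lambda I,\qquad \Delta=\operatorname{diag}(s_j^2-\kappa^2)_{j\le q}.$$
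Its *discrepancy* is
$$\hat D=2-\frac{y^\top\Sigma y}{z^\top y},\qquad y=\hat\Sigma^{-1}z .$$
This is the ratio of the realized to the predicted optimum when $x^\top z-\frac12x^\top\Sigma x$ is maximized with $\hat\Sigma$ in place of $\Sigma$.

Simulations in [1] suggest that the bias is of order $p^{-1/2}$ and that $\hat D$ stays bounded. Section 1.3 of that paper leaves both questions open and reports central limit theorems for $q=1$. We prove both statements in probability, for every $q$.

**Corollary 2.** *Under* (a)–(e), *almost surely*
$$\operatorname{bias}(H_\sharp)=O(\varepsilon),\qquad \hat D=O(1+p\varepsilon^2).$$
*Suppose in addition that $B$ and $z$ are nonrandom and that, for some scalars $c_p$,*
$$|\mathbb E[EE^\top]|=O(1),\qquad \mathbb E\,|E^\top E/p-c_pI|^2=O(1/p). \tag{4}$$
*Then $\operatorname{bias}(H_\sharp)=O_P(p^{-1/2})$ and $\hat D=O_P(1)$.*

Condition (4) holds if the columns of $E$ are i.i.d. with mean zero and covariance $\Gamma$, and either are Gaussian or have independent entries with uniformly bounded fourth moments. In both cases $\mathbb E[EE^\top]=n\Gamma$, and each entry of $E^\top E-(\operatorname{tr}\Gamma)I$ has mean zero and variance $O(p)$.

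*Proof.* The bound on the bias was proved in Step 3. The diagonal entries of $\Delta=(p/n)\Lambda\Psi^2$ are of exact order $p$, so
$$y=\frac r{\bar\lambda}+H_\sharp(\Delta+\bar\lambda I)^{-1}H_\sharp^\top z=\frac r{\bar\lambda}+O(1/p).$$
Hence $y$ is bounded, $|U^\top y|=O(\varepsilon+1/p)$, and $z^\top y\ge|r|^2/\bar\lambda$ is bounded away from zero. Since $|B|^2=O(p)$,
$$0\le y^\top\Sigma y\le|B|^2|U^\top y|^2+|\Gamma||y|^2=O(1+p\varepsilon^2).$$
This proves the bound on $\hat D$.

The constants in these bounds are almost surely finite, so it remains to show that $\varepsilon=O_P(p^{-1/2})$. By (4), $\mathbb E|E^\top v|^2=O(1)$ for nonrandom $v$ with $|v|\le1$. Taking $v=Qz$, and then each column of $U$, gives
$$|N^\top z|=O_P(p^{-1/2}),\qquad |U^\top E|=O_P(1).$$
The second bound and (4) give
$$N^\top N-c_pI=R^\top\Big(\frac{E^\top E}{p}-c_pI-\frac{E^\top UU^\top E}{p}\Big)R=O_P(p^{-1/2}).$$
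Finally, $\tau$ is an eigenvalue of $N^\top N$, so $|N^\top N-\tau I|\le2|N^\top N-c_pI|$. $\blacksquare$

## References

1. H. Gurdogan and A. Shkolnik, *The quadratic optimization bias of large covariance matrices*, arXiv:2410.03053 (2024).
2. H. Gurdogan and A. Shkolnik, *Recovery limits for eigenvector alignment in HDLSS spiked covariance models*, arXiv:2609.23081 (2026).
3. L. R. Goldberg, A. Papanicolaou and A. Shkolnik, *The dispersion bias*, SIAM J. Financial Math. 13 (2022), 521–550.
4. D. Yoon and S. Jung, *Adaptive reference-guided estimation of principal component subspace in high dimensions*, arXiv:2411.15899 (2024).
5. S. Jung, A. Sen and J. S. Marron, *Boundary behavior in high dimension, low sample size asymptotics of PCA*, J. Multivariate Anal. 109 (2012), 190–203.
6. W. Chang, J. Ahn and S. Jung, *Double data piling leads to perfect classification*, Electron. J. Stat. 15 (2021).
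7. H. Gurdogan and A. Kercheval, *Multiple anchor point shrinkage for the sample covariance matrix*, SIAM J. Financial Math. 13 (2022).
8. G. Seong, S. Hong and S. Jung, *Augmented James–Stein estimation for leading eigenvectors and eigenspaces in high dimensions*, arXiv:2609.34315 (2026).
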